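\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cl}[thm]{Claim}
\newtheorem{Question}[thm]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Which slopes can a linear IFS without Fourier decay have?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Algom, Ben Ovadia, Rodriguez Hertz and Shannon answered a question of Hochman by constructing two-map IFSs whose derivative is constant on the attractor, but which are not conjugate to self-similar. We construct such systems with any number of maps, any positive slopes of sum less than one, and any regularity $1\le s\le\infty$, in such a way that no $C^1$ conjugacy improves the regularity. For $s>1$ we show that a system with given slopes can have a non-Rajchman self-conformal measure if and only if the slopes generate the group of powers of a Pisot or Salem number. Thus Salem numbers, which cannot occur for self-similar systems, do occur in class $C^\infty$. The necessity of the condition holds for every $C^{1+\alpha}$ IFS on the line, with no assumption of linearity or separation. It fails in class $C^1$.
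\end{abstract}

\section{Introduction}

Let $\Phi=\{f_0,\dots,f_{d-1}\}$ be an IFS of $C^1$ self-maps of $[0,1]$ with $0<|f_i'|<1$, whose attractor $X$ is not a point. A \emph{self-conformal measure} is a probability measure $\mu=\sum_i p_i\,f_i\mu$ with all $p_i>0$. It is \emph{Rajchman} if $\widehat\mu(\xi)\to0$ as $|\xi|\to\infty$. Extending the terminology of \cite{ABRS1}, we call $\Phi$ \emph{hyperbolic} if all $f_i'>0$ and
\[
0=f_0(0)<f_0(1)<f_1(0)<f_1(1)<\dots<f_{d-1}(1)=1,
\]
and \emph{pseudo-affine with slopes} $\lambda_0,\dots,\lambda_{d-1}$ if $f_i'\equiv\lambda_i$ on $X$. We say that $\Phi$ is \emph{$C^1$-conjugate} to $\{\tilde f_i\}$ if $h\circ f_i=\tilde f_i\circ h$ on $X$ for some $C^1$ diffeomorphism $h$ of $[0,1]$.

A $C^2$ pseudo-affine IFS is \emph{linear}: $f_i''=0$ on $X$. Hochman asked whether a linear IFS can fail to be conjugate to a self-similar one. The main theorem of Algom, Ben Ovadia, Rodriguez Hertz and Shannon \cite{ABRS1} shows that it can. For two maps with a common slope $\lambda\in(0,1/2)$, and for each $1\le s\le\infty$, it gives a hyperbolic pseudo-affine IFS which is $C^s$, is no smoother, and is not $C^s$-conjugate to self-similar.

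Two matters are left open there: systems with more generators, and the Rajchman property of the resulting measures. The second is of particular interest. Self-conformal measures of $C^2$ systems that are not conjugate to linear have polynomial Fourier decay \cite{ARW2,BS}, so linear systems are the remaining case; see also \cite{BB,Sah}. In the sequel \cite{ABRS2}, the same authors found a $C^\infty$ pseudo-affine IFS, with slope the reciprocal of a Pisot number, that is not conjugate to self-similar and has a non-Rajchman measure. This leads to the following problem.

\begin{Question}\label{Q}
For which slopes, and in which regularity, can a pseudo-affine IFS have a non-Rajchman self-conformal measure?
\end{Question}

Recall that an algebraic integer $\beta>1$ is a \emph{Pisot number} if its other conjugates lie in the open unit disc. It is a \emph{Salem number} if they lie in the closed unit disc and at least one lies on the unit circle. A non-Rajchman self-similar measure forces the contraction ratios to generate the group of powers of a Pisot number. This is due to Salem \cite{Sa} for Bernoulli convolutions, and to Li--Sahlsten \cite{LS} and Br\'emont \cite{Br} in general; see also \cite{VY}. The answer to Question~\ref{Q} turns out to be different.

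We say that $\Phi$ has \emph{essential regularity} $s$ if it is $C^s$ and is not $C^1$-conjugate to any IFS of class $C^{s'}$ with $s'>s$. For $s=\infty$ we require that it is not $C^1$-conjugate to any real analytic IFS. In particular, such a system is never conjugate to self-similar. We call the slopes \emph{arithmetic} if the multiplicative group they generate is $\beta^\Z$ for a Pisot or Salem number $\beta$.

\begin{thm}\label{A}
Let $d\ge2$, let $\lambda_0,\dots,\lambda_{d-1}>0$ satisfy $\sum\lambda_i<1$, and let $1\le s\le\infty$.
\begin{enumerate}[a.]
\item There is a hyperbolic pseudo-affine IFS $\Phi$ with these slopes and essential regularity $s$.
\item If the slopes are arithmetic, $\Phi$ can be chosen so that none of its self-conformal measures is Rajchman.
\item If the slopes are not arithmetic and $s>1$, then all self-conformal measures of all $C^s$ pseudo-affine IFSs with these slopes are Rajchman.
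\item If $s=1$ and the slopes are equal, then, whatever their value, $\Phi$ can be chosen so that the self-conformal measure with equal weights is not Rajchman.
\end{enumerate}
\end{thm}

Part a.\ strengthens the non-conjugacy theorem of \cite{ABRS1}, and part b.\ contains the example of \cite{ABRS2}. Cantor sets of prescribed finite essential regularity, without the pseudo-affine constraint, were constructed by Przytycki--Tangerman \cite{PT}. In the setting of \cite{ABRS1}, Question~\ref{Q} is settled over the whole range of parameters.

\begin{cor}
Let $0<\lambda<1/2$ and $1\le s\le\infty$. A two-map hyperbolic pseudo-affine $C^s$ IFS of slope $\lambda$ with a non-Rajchman self-conformal measure exists if and only if $s=1$ or $1/\lambda$ is a Pisot or Salem number.
\end{cor}

Part c.\ is a special case of our second result. For a word $w=w_1\cdots w_n$, write $f_w=f_{w_1}\circ\dots\circ f_{w_n}$ and let $x_w$ be its fixed point. The numbers $|f_w'(x_w)|$ are the \emph{multipliers} of $\Phi$.

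\begin{thm}\label{B}
Let $\Phi$ be any $C^{1+\alpha}$ IFS, $\alpha>0$, possibly with overlaps and orientation reversing maps. Let $\mu$ be a self-conformal measure and $h$ a $C^1$ diffeomorphism of $[0,1]$. If $h\mu$ is not Rajchman, then the multipliers of $\Phi$ generate the group $\beta^\Z$ for a Pisot or Salem number $\beta$.
\end{thm}

Every Pisot or Salem number occurs: apply Theorem~\ref{A}b.\ to the slopes $\beta^{-\ell},\beta^{-\ell-1}$ with $\ell$ large. By Theorem~\ref{A}d., the H\"older assumption cannot be dropped. The closest earlier result is due to Algom, Rodriguez Hertz and Wang \cite{ARW1}. They obtain the Rajchman property in class $C^{1+\alpha}$ when the numbers $\log|f_i'(x_i)|$ lie in no translate of a lattice. See \cite{LPS} for rates of decay under non-linearity hypotheses. The main content of Theorem~\ref{B} is the lattice case, to which these results do not apply.

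Let us indicate why Salem numbers appear. For a self-similar measure with ratio $1/\beta$, the conjugates of $\beta$ on the unit circle add a random walk to the phase $\beta^Nx$ modulo $1$, and this produces decay. In a pseudo-affine system the digits may depend on the past. We use rare, long-delayed corrections to cancel the random walk, and the delay makes the system smooth. In the other direction, Salem's argument is unavailable because $\widehat\mu$ is not a product. We show instead that non-decay forces the sequences $(\beta^jy \bmod 1)_j$ to have entropy at most $\log\beta$.

We do not obtain rates of decay, nor do we decide the Rajchman property for an individual system with arithmetic multipliers. For $s=1$ and unequal, non-arithmetic slopes we prove only part a.

\subsection{Organization of the paper}
Section~\ref{S2} collects preliminaries. Section~\ref{S3} builds pseudo-affine systems from digit expansions and gives an obstruction to improving their regularity. Parts a., b.\ and d.\ of Theorem~\ref{A} are proved in Section~\ref{S4}. Theorem~\ref{B} is proved in Section~\ref{S5}, which is independent of Sections~\ref{S3} and~\ref{S4}.

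\section{Preliminaries}\label{S2}

\subsection{Notation}
Let $A=\{0,\dots,d-1\}$, and let $\W$ be the set of finite words, including the empty word $\varnothing$. For $a\in A^\N$, write $a|n=a_1\cdots a_n$ and $\pi(a)=\lim f_{a|n}(0)$. Then $\mu=\pi\PP$, where $\PP$ is the Bernoulli measure with weights $p_i$. As is well known, $\mu$ has no atoms.

We put $\e(x)=e^{2\pi ix}$, $\widehat\mu(\xi)=\int\e(\xi x)\,d\mu(x)$ and $\|x\|=\operatorname{dist}(x,\Z)$. For non-integer $s$, the class $C^s$ is the usual H\"older class. The positive constants $c,C$ may change from line to line.

\subsection{Geometric progressions modulo one}
Given $\beta>1$, define $O_n:\R\to\T^n$ by $O_n(y)=(y,\beta y,\dots,\beta^{n-1}y) \bmod 1$. Let $G_n$ be the closure of its image, a compact group. On $\T^n$ we use the metrics
\[
d_\infty(z,z')=\max_j\|z_j-z_j'\|,\qquad \bar d(z,z')=\frac1n\sum_j\|z_j-z_j'\|.
\]

\begin{lem}\label{orbits}
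\begin{enumerate}[(i)]
\item For all $\delta,\eta>0$ there is $\eps>0$ such that, for every $n$, each $\bar d$-ball of radius $\eps$ is covered by at most $e^{\eta n}$ $d_\infty$-balls of radius $\delta$.
\item A $d_\infty$-ball of radius $1/(4\beta)$ meets $G_n$ in a set of Haar measure at most $2\beta^{1-n}$.
\item Suppose that for every $\eps>0$ the group $G_n$ is covered by $O_\eps(\beta^n)$ $\bar d$-balls of radius $\eps$, as $n\to\infty$. Then $\beta$ is a Pisot or Salem number.
\end{enumerate}
\end{lem}

\begin{proof}
(i) A point of the ball differs from the centre by more than $\delta$ in at most $\eps n/\delta$ coordinates. Specify these coordinates, and their values up to $\delta$.

(ii) Let $\beta^{1-n}\le|y|\le1/2$. The first $j$ with $|\beta^jy|>1/(2\beta)$ satisfies $j<n$ and $|\beta^jy|\le1/2$. So the translates of the ball by $O_n(y)$, for $y\in\beta^{1-n}\Z\cap[0,1/2]$, are disjoint.

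(iii) Let $G\subseteq\T^{\N}$ be the closure of $\{(\beta^jy)_{j\ge0}:y\in\R\}$. Its projection to the first $n$ coordinates is $G_n$. By (i), the shift on $G$ has topological entropy at most $\log\beta$. If $\beta$ were transcendental, then $G=\T^\N$ and the entropy would be infinite. So $\beta$ is algebraic, and $G$ is the dual group of $\Z[\beta]$. By Yuzvinskii's formula (see \cite{LSW}), the entropy is
\[
\log|a|+\sum_v\log\max(1,|\beta_v|),
\]
where $a$ is the leading coefficient of the minimal polynomial of $\beta$ over $\Z$ and the $\beta_v$ are its roots. Hence $|a|=1$, and $\beta$ is the only root outside the closed unit disc.
\end{proof}

\subsection{Limit geometries}\label{limit}
Let $\Phi$ be $C^{1+\alpha}$. We recall a construction of Sullivan \cite{Su} and Bedford--Fisher \cite{BF}. Let $\Theta$ be the space of left-infinite words, with the Bernoulli measure again denoted by $\PP$. Let $\theta^n$ be the word formed by the last $n$ letters of $\theta\in\Theta$, and set
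\[
g_\theta=\lim_{n\to\infty}\frac{f_{\theta^n}-f_{\theta^n}(0)}{f_{\theta^n}'(0)},\qquad \mu_\theta=g_\theta\mu .
\]
The logarithmic derivatives $\log g'$ of successive terms differ by an exponentially small amount. Hence, with no separation assumption, the limit exists in $C^1$ uniformly in $\theta$, it is H\"older in $\theta$, and $g_\theta'\asymp1$. For $w\in\W$ we have
\begin{equation}\label{affine}
g_\theta\circ f_w=b_w(\theta)+r_w(\theta)\,g_{\theta w},\qquad |r_w(\theta)|\asymp|f_w'(0)|,
\end{equation}
for real numbers $b_w(\theta)$ and $r_w(\theta)$. Define the H\"older function $\tau$ on $\Theta$ by $\tau(\theta i)=-\log|r_i(\theta)|$. Then
\begin{equation}\label{drift}
\tau_w(\theta):=-\log|r_w(\theta)|=\sum_{j=1}^{|w|}\tau(\theta w_1\cdots w_j)\ge c|w|-C .
\end{equation}
Differentiating \eqref{affine} at $x_w$ gives $\tau_w(\cdots www)=-\log|f_w'(x_w)|$.

Let $\Gamma\subseteq\R$ be the closed group generated by these numbers. Either $\Gamma=\R$, or $\Gamma=(\log\beta)\Z$ for some $\beta>1$. In the second case we use Livsic's theorem \cite{PP}: a H\"older function $\Theta\to\R/\Gamma$ whose sums over periodic orbits vanish is a H\"older coboundary. After multiplying $g_\theta$ by a positive H\"older function of $\theta$, we may therefore assume that
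\[
\tau(\Theta)\subseteq\Gamma .
\]
This normalization preserves \eqref{affine}, \eqref{drift} and $g'_\theta\asymp1$. When $\Gamma\neq\R$, it makes $r_i(\theta)$ depend on only finitely many letters of $\theta$.

\section{Pseudo-affine hyperbolic IFSs from digit expansions}\label{S3}

Fix slopes as in Theorem~\ref{A}. Put $\lambda_w=\lambda_{w_1}\cdots\lambda_{w_n}$ and
\[
b_i=\sum_{j<i}\lambda_j+\frac{i}{d-1}\Big(1-\sum_j\lambda_j\Big).
\]
The self-similar IFS $\{\lambda_ix+b_i\}$ is hyperbolic, and its coding map is $x^0(a)=\sum_{n\ge1}\lambda_{a|(n-1)}b_{a_n}$. Given a bounded function $\phi:\W\to\R$ with $\phi(\varnothing)=0$, set
\begin{equation}\label{coding}
x(a)=x^0(a)+\sum_{n\ge1}\lambda_{a|n}\,\phi(a|n).
\end{equation}
The extension across the gaps in the next proof is taken from \cite{ABRS1}.

\begin{prop}\label{real}
There is $\eps_0>0$ with the following property. Suppose that $|\phi|\le\eps_0$ and
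\begin{equation}\label{var}
\max_i|\phi(iw)-\phi(w)|=o(\lambda_w^{s-1})\quad\text{as }|w|\to\infty .
\end{equation}
(For $s=\infty$, assume this for every finite $s$.) Then, up to an affine change of coordinates, $x$ is the coding map of a hyperbolic pseudo-affine $C^s$ IFS with slopes $\lambda_i$.
\end{prop}

\begin{proof}
Let $w$ be the longest common prefix of $a\ne a'$. Then $|x^0(a)-x^0(a')|\asymp\lambda_w$, and $\phi$ changes this difference by $O(\eps_0\lambda_w)$. So for small $\eps_0$ the map $x$ preserves the lexicographic order, and $|x(a)-x(a')|\asymp\lambda_w$. Since $\sum\lambda_i<1$, its image $X$ is Lebesgue null.

Define $f_i(x(a))=x(ia)$. From \eqref{coding},
\begin{equation}\label{defect}
x(ia)-\lambda_ix(a)=b_i+\lambda_i\sum_{n\ge0}\lambda_{a|n}\big(\phi(i(a|n))-\phi(a|n)\big).
\end{equation}
Apply this at the two endpoints of a gap $I$ of $X$. The image gap has length $(\lambda_i+\vartheta_{i,I})|I|$, where $|\vartheta_{i,I}|\le C\eps_0$ and $\vartheta_{i,I}=o(|I|^{s-1})$ as $|I|\to0$.

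Fix a smooth function $\varrho$ of integral one, compactly supported in $(0,1)$. Let $f_i'$ equal $\lambda_i$ on $X$, and $\lambda_i+\vartheta_{i,I}\,\varrho((\,\cdot-\inf I)/|I|)$ on each gap $I$. The bumps have disjoint supports and their $C^{s-1}$ norms tend to zero, so $f_i'\in C^{s-1}$. Also $0<f_i'<1$ if $\eps_0$ is small. As $X$ is null, a primitive of $f_i'$ extends $f_i|_X$. It remains to rescale the convex hull of $X$ to $[0,1]$.
\end{proof}

\begin{lem}\label{obstr}
Let $\Phi$ be hyperbolic and pseudo-affine, with $f_0(x)=\lambda_0x$ on $X$. If $\Phi$ is $C^1$-conjugate to an IFS of class $C^{s'}$, $1<s'<\infty$, then
\[
f_1(x)-f_1(y)-\lambda_1(x-y)=O(|x-y|^{s'})\qquad(x,y\in X).
\]
If $\Phi$ is $C^1$-conjugate to an analytic IFS, the left-hand side vanishes.
\end{lem}

\begin{proof}
Let $h$ conjugate $\Phi$ to $\{\tilde f_i\}$. The derivative of $\tilde f_0$ at its fixed point is $\lambda_0$. By the linearization theorem for contractions of an interval \cite{St,BF}, there is a diffeomorphism $\psi$, as regular as $\tilde f_0$, with $\psi\circ\tilde f_0=\lambda_0\psi$. The map $H=\psi\circ h$ satisfies $H(\lambda_0x)=\lambda_0H(x)$ on $X$. Hence $H(x)=\lim\lambda_0^{-n}H(\lambda_0^nx)=H'(0)x$ on $X$.

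It follows that $f_1$ agrees on $X$ with a linear conjugate $F$ of $\psi\circ\tilde f_1\circ\psi^{-1}$. Since $X$ is perfect, $F'=\lambda_1$ on $X$, and all higher derivatives of $F$ that exist vanish on $X$. Taylor's formula gives the result.
\end{proof}

\section{On the proof of Theorem \ref{A}}\label{S4}

\subsection{The key construction}
If the slopes are arithmetic, write $\lambda_w=\beta^{-\ell(w)}$ with $\ell(w)$ an integer. Choose $Q\in\N$ with $Qb_i/\lambda_i\in\Z[\beta]$ for all $i$. If they are not arithmetic, take $\beta=2$ and $Q=1$. Put $\sigma_k=s-1+1/k$ if $s<\infty$, and $\sigma_k=k$ if $s=\infty$. Define
\[
L_k=2^{k^2},\qquad m_k=k^2L_k,\qquad l_k=\Big\lfloor\frac{m_k\log\beta}{\sigma_k\log(1/\lambda_1)}\Big\rfloor\qquad(k\ge k_0).
\]
Here $k_0$ is large, so that $3L_k<l_k\le L_{k+1}$ for $k\ge k_0$.

A word is \emph{$k$-marked} if it ends with $1^k$. Given $a$, an index $n$ is $k$-marked if $a|n$ is. A function of $w\in\W$ has \emph{memory} $L$ if it depends only on the last $L$ letters of $\cdots000w$. We will take
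\begin{equation}\label{phi}
\phi=\frac1Q\sum_{k\ge k_0}\beta^{-m_k}\gamma_k,\qquad \gamma_k(w)=\gamma_k'(w)+\mathbf 1[w\text{ ends with }1^{l_k}].
\end{equation}
The indicator fixes the essential regularity. The correction $\gamma_k':\W\to\Z[\beta]$ will have the following properties, with $C$ independent of $k_0$:
\begin{equation}\label{props}
\begin{gathered}
\gamma_k'\text{ has memory }2L_k\text{ and vanishes off the $k$-marked words,}\\
\text{and all conjugates of its values are at most }e^{Ck^2}\text{ in modulus.}
\end{gathered}
\end{equation}
Unless $\beta$ is a Salem number, we take $\gamma_k'=0$.

Suppose now that $\beta$ is a Salem number. Let $\iota:\Q(\beta)\to\C^q$ list one embedding from each conjugate pair that sends $\beta$ to the unit circle. We give $\C^q$ the coordinatewise product and the maximum norm. The coordinates of $\zeta_w:=\iota(\lambda_w)$ have modulus one.

\begin{cl}\label{dense}
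For $z\in\C^q$ and $j\ge1$ there is $\gamma\in\Z[\beta]$ such that $|\iota(\gamma)-z|\le C2^{-j}$ and all conjugates of $\gamma$ have modulus at most $|z|+C^j$.
\end{cl}

\begin{proof}
The two real embeddings, together with $\iota$, realize $\Z[\beta]$ as a lattice in $\R^2\times\C^q$. By Minkowski's theorem there is a nonzero $\varpi\in\Z[\beta]$ with $|\iota(\varpi)|\le1/2$. Take a lattice point $\tilde\gamma$ within $O(1)$ of $(0,0,\iota(\varpi)^{-j}z)$, and put $\gamma=\varpi^j\tilde\gamma$.
\end{proof}

We define $\gamma_k'$ inductively, together with \emph{errors} $E_k:\W\to\C^q$ of memory $L_k$ with $E_k(\varnothing)=0$. Let $\gamma_*(w)=Qb_i/\lambda_i$, where $i$ is the last letter of $w$, and let $\gamma_*(\varnothing)=0$. Put $E_{k_0}=\iota(\gamma_*)$. This has memory one because $b_0=0$.

Suppose $E_k$ is given. For $j\ge1$, let $T_k(j)$ be the first $k$-marked index in $[j,j+L_k]$, or $j+L_k$ if there is none. We move the error at $j$ to $T_k(j)$, by setting
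\begin{equation}\label{Z}
\zeta_{a|n}Z_k(a|n)=\sum_{j:\,T_k(j)=n}\zeta_{a|j}E_k(a|j).
\end{equation}
The function $Z_k$ is well defined on words, has memory $2L_k$, and vanishes at $\varnothing$. For $k$-marked $w$, use Claim~\ref{dense} to choose $\gamma_k'(w)$, as a function of $Z_k(w)$, so that
\[
\big|Z_k(w)+\iota\big(\beta^{-m_k}\gamma_k'(w)\big)\big|\le L_{k+1}^{-2}.
\]
For other $w$, put $\gamma_k'(w)=0$. Finally, let
\begin{equation}\label{Enext}
E_{k+1}=Z_k+\iota(\beta^{-m_k}\gamma_k).
\end{equation}
This has memory $l_k\le L_{k+1}$.

We have $|E_{k+1}(a|n)|\le L_{k+1}^{-2}$ except in two cases:
\begin{itemize}
\item $a|n$ ends with $1^{l_k}$, and then $|E_{k+1}(a|n)|\le2$;
\item $n>L_k$ and no index in $[n-L_k,n]$ is $k$-marked, and then $|E_{k+1}(a|n)|=|E_k(a|(n-L_k))|$.
\end{itemize}
So the $E_k$ are uniformly bounded and $|Z_k|\le CL_k$. Claim~\ref{dense} with $j=O(k^2)$ therefore gives \eqref{props}.

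For any positive weights $p$, the two cases have probability at most $p_1^{l_k}$ and $(1-p_1^k)^{\lfloor L_k/k\rfloor}$ respectively. Both are $O_p(L_{k+1}^{-2})$. Hence, for all $k\ge k_0$,
\begin{equation}\label{Esmall}
\sup_n\E|E_k(a|n)|\le C_{p,k_0}L_k^{-2}.
\end{equation}

\subsection{Part a.: essential regularity}
By \eqref{props}, $|\phi|\le\eps_0$ when $k_0$ is large. We check \eqref{var}.

The difference $\beta^{-m_k}(\gamma_k'(iw)-\gamma_k'(w))$ vanishes unless $|w|<2L_k$. In that range, its ratio to $\lambda_w^{s-1}$ is at most $e^{Ck^2+C_sL_k}\beta^{-m_k}$. This is summable in $k$ for every finite $s$, so the corrections contribute $o(\lambda_w^{s-1})$.

The $k$-th indicator in \eqref{phi} contributes only when $i=1$ and $w=1^{l_k-1}$. Its contribution is at most $\beta^{-m_k}\le\lambda_1^{\sigma_kl_k}$. Since $l_k/k\to\infty$, condition \eqref{var} follows. Proposition~\ref{real} now gives a $C^s$ system $\Phi$.

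We have $\phi(0w)=\phi(w)$, so $f_0(x)=\lambda_0x$ on $X$ by \eqref{defect}. Let $a=1^{l_k-1}0^\infty$ and $a'=1^{l_k-2}0^\infty$, so that $|x(a)-x(a')|\asymp\lambda_1^{l_k}$. Subtract the identities \eqref{defect} for $a$ and $a'$, with $i=1$. Only terms with $n\ge l_k-1$ survive. The corrections $\gamma_j'$ with $j\le k$ do not contribute to them, and the only indicator that contributes is the $k$-th. Thus
\[
x(1a)-x(1a')-\lambda_1\big(x(a)-x(a')\big)=\frac{\lambda_1^{l_k}}Q\Big(\beta^{-m_k}+O\Big(\sum_{j>k}e^{Cj^2}\beta^{-m_j}\Big)\Big)\asymp\lambda_1^{l_k}\beta^{-m_k}.
\]
This is nonzero for large $k$. If $s<\infty$, then $\beta^{-m_k}\ge\lambda_1^{\sigma_k(l_k+1)}$ and $\sigma_k\to s-1$, so it is not $O(\lambda_1^{s'l_k})$ for any $s'>s$. By Lemma~\ref{obstr}, $\Phi$ has essential regularity $s$. \qed

\subsection{Part b.: failure of Fourier decay}
Let the slopes be arithmetic, and fix positive weights $p$. Constants may now depend on $p$ and $k_0$. If $\beta$ is a Pisot number, take $q=0$, so that all terms involving $\iota$ vanish. It is convenient to set $\gamma_{k_0-1}=\gamma_*$ and $m_{k_0-1}=0$. Then, for $N\in\N$,
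\begin{equation}\label{phase}
Q\beta^Nx(a)=\sum_{k\ge k_0-1}\sum_{n\ge1}\gamma_k(a|n)\,\beta^{h},\qquad h=h(k,n)=N-\ell(a|n)-m_k .
\end{equation}
The next claim says that, modulo one, this is close to a function of the letters near scale $\beta^{-N}$.

\begin{cl}\label{local}
For every $\eps>0$ there are $R$ and random variables $W(N)\in\T$ such that
\[
\frac1M\sum_{N=1}^M\E\|Q\beta^Nx(a)-W(N)\|\le\eps\qquad\text{for all }M.
\]
For large $N$, the value $W(N)$ is determined up to $\eps$ by the set of pairs $(a_n,\ell(a|n)-N)$ with $|\ell(a|n)-N|\le R$, by a rule independent of $N$.
\end{cl}

\begin{proof}
Let $n_k$ be the number of $n\ge1$ with $h(k,n)\ge0$. It is non-increasing in $k$ and eventually zero. A term of \eqref{phase} with $h\ge0$ lies in $\Z[\beta]$ and has integer trace. As in Erd\H{o}s' argument \cite{Er}, we replace it modulo one by minus the sum of its other conjugates.

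Let $B_k(N)$ collect, for fixed $k$, the terms with $h<0$ and the contributions of the embeddings that send $\beta$ into the open unit disc. For some $\kappa<1$, the part of $B_k(N)$ coming from the index $n$ is at most $e^{Ck^2}\kappa^{|h|}$. For $k\ge k_0$ it vanishes unless $n$ is $k$-marked. For fixed $n$, different $N\le M$ give different $h\le M-n$. So for $k\ge k_0$,
\begin{equation}\label{Bk}
\sum_{N=1}^M\E\|B_k(N)\|\le p_1^k\sum_{n\ge1}\ \sum_{h\le M-n}\min\big(1,e^{Ck^2}\kappa^{|h|}\big)\le Ck^4p_1^kM .
\end{equation}

The remaining embeddings contribute $-2\operatorname{Re}$ of the sum of the coordinates of
\[
\iota(\beta)^N\sum_{k\ge k_0-1}\ \sum_{n\le n_k}\zeta_{a|n}\,\iota\big(\beta^{-m_k}\gamma_k(a|n)\big).
\]
By \eqref{Z} and \eqref{Enext}, the inner sum for $k\ge k_0$ equals
\[
\sum_{n\le n_k}\zeta_{a|n}E_{k+1}(a|n)-\sum_{j:\,T_k(j)\le n_k}\zeta_{a|j}E_k(a|j).
\]
For $k=k_0-1$ it equals the first of these two sums. The whole expression therefore telescopes to $\sum_{k\ge k_0}D_k(N)$, where
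\[
D_k(N)=\sum_{j\le n_{k-1},\ T_k(j)>n_k}\iota(\beta)^{N-\ell(a|j)}E_k(a|j).
\]
Every $j$ in this sum satisfies $0\le N-\ell(a|j)\le Cm_k$. By \eqref{Esmall},
\begin{equation}\label{Dk}
\sum_{N=1}^M\E|D_k(N)|\le Cm_kL_k^{-2}M .
\end{equation}

The bounds \eqref{Bk} and \eqref{Dk} are summable in $k$. Let $W(N)$ be the total contribution of the $B_k(N)$ and $D_k(N)$ with $k\le K$, where $K$ is large. These $D_k(N)$ are determined by the data in the claim once $R$ is large. The same holds for these $B_k(N)$, up to an error that is exponentially small in $R$.
\end{proof}

Let $\Delta<1$ solve $\sum\lambda_i^\Delta=1$. The words $v$ with $\ell(v)=m$ define disjoint cylinders, so there are at most $\beta^{\Delta m}$ of them. Hence there is a set $\mathcal Z\subseteq\T^n$ with $|\mathcal Z|\le C_\eps\beta^{\Delta n}$ such that, for all large $J$, the vector $(W(J),\dots,W(J+n-1))$ lies within $\eps$ of $\mathcal Z$. By Claim~\ref{local},
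\[
\limsup_{M\to\infty}\frac1M\sum_{J=1}^M\E\,\bar d\big(O_n(Q\beta^Jx(a)),\mathcal Z\big)\le2\eps .
\]

Suppose that the law of $x(a)$ is Rajchman. Testing against characters shows that $O_n(Q\beta^Jx(a))$ converges in law to Haar measure on $G_n$ as $J\to\infty$. So at least half of this measure lies within $\bar d$-distance $4\eps$ of $\mathcal Z$.

Fix $0<\eta<(1-\Delta)\log\beta$. Choose $\eps$ so small that Lemma~\ref{orbits}(i) applies to the radius $4\eps$, with $\delta=1/(4\beta)$. Lemma~\ref{orbits}(ii) then gives
\[
\tfrac12\le C_\eps\beta^{\Delta n}\cdot e^{\eta n}\cdot2\beta^{1-n},
\]
which is false for large $n$. \qed

\subsection{Part d.: the case $s=1$}
Let all slopes equal $\lambda$, and let the weights be equal. By part b., we may assume that $1/\lambda$ is neither Pisot nor Salem. We use a different function $\phi$.

Let $\mu^0$ be the law of $x^0$. Fix $\xi_0\ge2/\eps_0$ with $c_1:=|\widehat{\mu^0}(\xi_0)|>0$. Fix an integer $J$ with $4\pi\lambda^J/(1-\lambda)\le c_1/2$.

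For each $k>4J$, choose $L=L(k)\ge k$ such that $L$ random letters contain $1^k$ with probability at least $1/2$. Define $\psi_k(a|n)$ by recursion on $n$. Suppose that the last $k$-marked index $j\le n$ exists, and that $n-j$ is a positive multiple of $J$ not exceeding $2L$. Then let $\psi_k(a|n)\in[0,1/\xi_0)$ be the number for which
\begin{equation}\label{align}
\xi_0\lambda^{-n}\sum_{i=j+1}^n\big(\lambda^{i-1}b_{a_i}+\lambda^i\psi_k(a|i)\big)\in\Z .
\end{equation}
In all other cases put $\psi_k(a|n)=0$. The function $\psi_k$ has memory $2L+k$.

Choose even integers $N_k>4N_{k-1}$ that are very large compared with $L(k)$. Choose $\chi_k:\N\to[0,1]$ that vanishes outside $(N_k/2,2N_k)$, equals one on $[N_k-2L,N_k+J]$, and has increments at most $1/k$. For $|w|\in(N_k/2,2N_k)$, put
\[
\phi(w)=\chi_k(|w|)\psi_k(w)+\phi_k'(w).
\]
For all other $w$, put $\phi(w)=0$. The term $\phi_k'$ is chosen below. It is supported on words of a single length $N_k-M$, where $k/2\le M<k/2+J$, and it takes values in $[0,\lambda^M/\xi_0)$. Thus $|\phi|\le2/\xi_0\le\eps_0$, and \eqref{var} holds with $s=1$.

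Write $N=N_k$ and $\xi_k=\xi_0\lambda^{-N}$. Let $x_k$ be defined as in \eqref{coding}, using only the values of $\phi$ on words of length less than $2N$. Then $\xi_k(x-x_k)\to0$ uniformly.

Call $w\in A^{N-M}$ \emph{good} if it ends with $0$ and its last $k$-marked index $j$ satisfies $N-M-j\le L$ and $J\mid N-j$. Without the divisibility condition this event has probability at least $1/(2d)$. By the pigeonhole principle we can choose $M$ so that good words have probability at least $1/(2dJ)$.

Suppose that $a$ begins with a good word $w$. Since $M+J<k$, no index in $(N-M,N+J]$ is $k$-marked. So \eqref{align} holds at $n=N$, and $\phi(a|i)=0$ for $N<i<N+J$. Consequently, modulo one, $\xi_kx_k(a)$ is the sum of a function of $w$, the term $\xi_0x^0(a_{N+1}a_{N+2}\cdots)$, and an error of size at most $2\lambda^J/(1-\lambda)$. Therefore
\[
\big|\E[\e(\xi_kx_k)\mid w]\big|\ge c_1/2 .
\]

The term $\phi_k'(w)$ multiplies this conditional expectation by $\e(\xi_0\lambda^{-M}\phi_k'(w))$. For every $w\in A^{N-M}$, good or not, choose $\phi_k'(w)$ to make the conditional expectation real and non-negative. We obtain
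\[
\liminf_k|\E\,\e(\xi_kx)|\ge\frac{c_1}{4dJ}.
\]
So the $C^1$ system given by Proposition~\ref{real} has a non-Rajchman measure. A $C^1$ conjugacy preserves multipliers, so by Theorem~\ref{B} the system is not $C^1$-conjugate to any $C^{1+\alpha}$ system. \qed

\section{On the proof of Theorem \ref{B}}\label{S5}

We use the notation of Section~\ref{limit}, and write $y_\theta(a)=g_\theta(\pi(a))$. The proof rests on two propositions. The first does not involve the Fourier transform.

\subsection{Sums of sets of large measure}
Sufficiently many copies of a regular Cantor set sum to a set containing an interval; see for example \cite{CHM}. We need this for arbitrary subsets of large measure. The counter-monotone coupling in the proof is a standard device in the theory of joint mixability \cite{WW}.

\begin{prop}\label{sums}
There is $R\in\N$ such that, for every $\theta$ and every measurable $\mathcal E\subseteq A^\N$ with $\PP(\mathcal E)>1-\frac1{4R}$, the sum of $2R$ copies of $y_\theta(\mathcal E)$ contains an interval of length $2$.
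\end{prop}

\begin{proof}
Let $D_w$ be the length of $g_\theta f_w[0,1]$, and let $m(w)$ be the mean of $y_\theta$ on the cylinder of $w$. By \eqref{affine}, $D_{wi}\asymp D_w$, and the variance of $y_\theta$ on this cylinder is comparable to $D_w^2$.

Let $\rho>0$ be small. Put $\mathcal P_0=\mathcal P_1=\{\varnothing\}$. For $k\ge2$, let $\mathcal P_k$ consist of the minimal words with $D_w\le\rho^kD_\varnothing$. For $w\in\mathcal P_k$, let $V(w)$ be the variance of $m(v)$, where $v\in\mathcal P_{k+2}$ extends $w$ and has its conditional probability $\PP(v|w)$. Then $V(w)\ge c\rho^{2k}-C\rho^{2k+4}$, with $c,C$ independent of $\rho$. Fixing $\rho$ small enough, we get constants $c_2,C_2$, independent of $\theta$, such that
\[
D_w\le C_2\rho^k,\qquad V(w)\ge c_2\rho^{2k}\qquad(w\in\mathcal P_k,\ k\ge0).
\]

Fix $z$ with $|z-2R\,m(\varnothing)|\le1$. We grow $2R$ random words, all initially empty, divided into two groups of $R$. One group is active at odd steps and the other at even steps. Let $S_k$ be the sum of $m$ over the $2R$ words after step $k$, minus $z$. We will maintain the bound $|S_k|\le C_3\rho^k$, where $C_3=\max(1,C_2/\rho)$. It holds for $k=0$.

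At step $k\ge1$, each active word $w\in\mathcal P_{k-1}$ is replaced by an extension $v\in\mathcal P_{k+1}$, chosen with probability
\begin{equation}\label{tilt}
\PP(v|w)\Big(1-\frac{S_{k-1}}R\cdot\frac{m(v)-m(w)}{V(w)}\Big).
\end{equation}
If $R\ge C_2C_3/c_2$, the bracket lies in $[0,2]$, and these numbers sum to one. The mean of $m(v)-m(w)$ is $-S_{k-1}/R$. Hence, conditionally on the first $k-1$ steps, $S_k$ has mean zero.

It remains to couple the $R$ choices. The sum of a non-decreasing and a non-increasing function on $[0,1]$ has oscillation at most the larger of their two oscillations. So we couple each new choice counter-monotonically with the sum of the previous ones. Then, conditionally on the first $k-1$ steps, $S_k$ has oscillation at most $C_2\rho^{k-1}$. As its conditional mean is zero, $|S_k|\le C_3\rho^k$.

The words grow into random sequences $a^1,\dots,a^{2R}$ with $\sum_iy_\theta(a^i)=z$. For $k\ge2$, a word $w$ that is active at step $k$ is determined by the first $k-2$ steps. Conditionally on those steps, $S_{k-1}$ has mean zero, so \eqref{tilt} averages to $\PP(v|w)$. Thus only step $1$ introduces a bias, and the law of each $a^i$ is at most $2\PP$. The probability that some $a^i$ lies outside $\mathcal E$ is at most $4R(1-\PP(\mathcal E))<1$. So $z$ belongs to the sumset.
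\end{proof}

\subsection{A renewal argument}
Renewal theory is a familiar tool for the non-lattice case; see \cite{LS}. Here it also gives information in the lattice case. On $\Theta\times\R$, define the operators
\[
PF(\theta,t)=\sum_ip_iF(\theta i,t-\tau(\theta i)),\qquad U=\sum_{n\ge0}P^n,
\]
and the functions
\[
u(\theta,t)=|\widehat{\mu_\theta}(e^t)|^2,\qquad \omega=Pu-u .
\]
By \eqref{affine} and convexity, $\omega\ge0$. Both functions are continuous, and $1-u=O(e^{2t})$. By \eqref{drift}, $P^n(1-u)\to0$ pointwise, so
\begin{equation}\label{potential}
1-u=U\omega .
\end{equation}

Given a coset $t_*+\Gamma$, let $\nu$ be Lebesgue measure if $\Gamma=\R$, and $\log\beta$ times counting measure on the coset otherwise. Put $\bar\tau=\int\tau\,d\PP>0$ and
\[
\langle F\rangle=\frac1{\bar\tau}\iint F\,d\nu\,d\PP .
\]
Let $F$ be bounded and $O(e^t)$, and let $T\in t_*+\Gamma$. Since $\theta i$ has law $\PP$ when $\theta$ and $i$ are independent and random,
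\begin{equation}\label{flux}
\iint_{t\le T}(F-PF)\,d\nu\,d\PP=\iint_{(T-\tau(\theta),\,T]}F\,d\nu\,d\PP .
\end{equation}
The inner integral on the right is oriented.

The next lemma is a case of the Markov renewal theorem \cite{Ke}. We include the usual Choquet--Deny argument.

\begin{lem}\label{renewal}
Let $F$ be continuous with compact support. If $t_k\to\infty$ and $t_k\to t_*$ modulo $\Gamma$, then $UF(\theta,t_k)\to\langle F\rangle$ uniformly in $\theta$.
\end{lem}

\begin{proof}
Let $(\theta_n,t^{(n)})$ be the Markov chain with transition operator $P$. By \eqref{drift}, it visits the support of $F$ a bounded number of times. Moreover, the functions $\tau_w$ are equicontinuous. So $UF$ is bounded and uniformly continuous, and we may assume that $t_k\in t_*+\Gamma$. Along a subsequence, $UF(\theta,t_k+t)$ converges locally uniformly to a bounded, uniformly continuous function $H$ with $PH=H$.

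Fix a word $w$, and let $t_w=\tau_w(\cdots www)$. The bounded martingales $H(\theta_n,t^{(n)})$ and $H(\theta_n,t^{(n)}-t_w)$ converge almost surely. Almost surely, for each $j$ there are infinitely many $n$ at which $\theta_n$ ends with $w^j$ and the next letters spell $w$. For such $n$, the state at time $n+|w|$ is close to $(\theta_n,t^{(n)}-t_w)$ when $j$ is large. So the two martingales have the same limit, and $H(\theta,t)=H(\theta,t-t_w)$.

Thus $H$ is $\Gamma$-periodic in $t$. Since $\tau$ takes values in $\Gamma$,
\[
H(\theta,0)=\sum_{|w|=n}p_wH(\theta w,0)\longrightarrow\int H(\cdot,0)\,d\PP ,
\]
so $H$ is constant on $\Theta\times\Gamma$. Apply \eqref{flux} to $UF$, for which $UF-PUF=F$, with $T=t_k$. In the limit, this shows that the constant is $\langle F\rangle$.
\end{proof}

\begin{prop}\label{limitprop}
Suppose that $h\mu$ is not Rajchman. Then $\Gamma=(\log\beta)\Z$ for some $\beta>1$, and there are $\xi_0,c_0>0$ with the following properties, where $t_j=\log(\xi_0\beta^j)$ for $j\in\Z$.
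\begin{enumerate}[(i)]
\item $|\widehat{\mu_\theta}(\xi_0\beta^j)|\to c_0$ in $L^1(\PP)$ as $j\to\infty$.
\item Let $\omega_K$ be the restriction of $\omega$ to $\Theta\times\{t_l:|l|>K\}$, extended by zero. Then
\[
\eta_K:=\sup_j\int U\omega_K(\theta,t_j)\,d\PP(\theta)\longrightarrow0\quad\text{as }K\to\infty .
\]
\end{enumerate}
\end{prop}

\begin{proof}
Fix $T>0$. For large $|\xi|$, write $\mu=\sum p_wf_w\mu$, summing over the minimal words with $|\xi f_w'(0)|\le T$. As $|w|\to\infty$, the map $h\circ f_w$ equals a constant plus $r'(g_{\theta w}+o(1))$, uniformly, with $|r'|\asymp|f_w'(0)|$. Hence
\[
\limsup_{|\xi|\to\infty}|\widehat{h\mu}(\xi)|\le\sup\{|\widehat{\mu_\theta}(\xi')|:\theta\in\Theta,\ |\xi'|\ge cT\}.
\]
Since $T$ is arbitrary, there are $c'>0$ and points $(\theta_k,t_k')$ with $t_k'\to\infty$ and $u(\theta_k,t_k')\ge c'$. We may assume that $t_k'\to t_*$ modulo $\Gamma$.

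By \eqref{potential} and Lemma~\ref{renewal}, $\langle F\rangle\le1-c'$ for every continuous, compactly supported $F$ with $0\le F\le\omega$. Therefore $\langle\omega\rangle\le1-c'$.

Suppose that $\Gamma=\R$. Each $\mu_\theta$ is non-atomic, so Wiener's lemma gives $\int_{T-C}^{T+C}u(\theta,t)\,dt\to0$ as $T\to\infty$. Then \eqref{flux} with $F=1-u$ gives $\langle\omega\rangle=1$, a contradiction. So $\Gamma$ is discrete. Put $\xi_0=e^{t_*}$ and $c_0=(1-\langle\omega\rangle)^{1/2}$.

Let $\sigma$ delete the last letter of $\theta$. By stationarity,
\[
\int P^n\omega_K(\theta,t_j)\,d\PP=\int\omega_K\Big(\theta,\,t_j-\sum_{i<n}\tau(\sigma^i\theta)\Big)\,d\PP .
\]
By \eqref{drift}, these Birkhoff sums take any given value for boundedly many $n$. Summing over $n$ gives $\eta_K\le C\langle\omega_K\rangle$, which tends to zero. This proves (ii).

Finally, on the coset, $\omega-\omega_K$ is continuous with compact support. Lemma~\ref{renewal} gives $U(\omega-\omega_K)(\theta,t_j)\to\langle\omega-\omega_K\rangle$ uniformly in $\theta$. Together with (ii) and \eqref{potential}, this shows that $u(\cdot,t_j)\to c_0^2$ in $L^1(\PP)$, which gives (i).
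\end{proof}

\subsection{Conclusion of the proof}
Suppose that $h\mu$ is not Rajchman, and let $\beta,\xi_0,c_0$ be as in Proposition~\ref{limitprop}. The multipliers generate $\beta^\Z$, so it suffices to verify the hypothesis of Lemma~\ref{orbits}(iii). Fix $\eps>0$. Below, $C$ is independent of $\eps$, $n$ and $J$.

\paragraph{Step 1: the phase at frequency $\xi_0\beta^j$ is almost local.}
Let $\theta$ and $a$ be independent and random, and write $y=y_\theta(a)$. Define the bounded stopping times
\[
T(j)=\min\{m:|r_{a|m}(\theta)|\le\beta^{-j}\}.
\]
For fixed $j$, consider the martingale $M_m=\E[\e(\xi_0\beta^jy)\mid\theta,a|m]$. By \eqref{affine},
\[
M_m=\e\big(\xi_0\beta^jb_{a|m}(\theta)\big)\,\widehat{\mu_{\theta(a|m)}}\big(\xi_0\beta^jr_{a|m}(\theta)\big).
\]
The conditional variance of $M_{m+1}-M_m$ is $\omega(\theta(a|m),t_j-\tau_{a|m}(\theta))$. For $m<T:=T(j-K)$, the second argument exceeds $t_K$. Thus $\E|M_T-M_0|^2\le\eta_K$.

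Set
\begin{equation}\label{H}
H_j=\e(\xi_0\beta^jy)\overline{M_T}=\e\big(\xi\,y_{\theta'}(a')\big)\,\overline{\widehat{\mu_{\theta'}}(\xi)},
\end{equation}
where
\[
\theta'=\theta(a|T),\qquad a'=a_{T+1}a_{T+2}\cdots,\qquad \xi=\xi_0\beta^jr_{a|T}(\theta).
\]
Note that $|\xi|\le\xi_0\beta^K$. Write $\overline{M_0}=|M_0|\,\upsilon_j(\theta)$ with $|\upsilon_j(\theta)|=1$. By Proposition~\ref{limitprop}, we can fix $K$ so that for all large $j$,
\begin{equation}\label{approx}
\E\big|c_0\,\upsilon_j(\theta)\,\e(\xi_0\beta^jy)-H_j\big|\le\eps .
\end{equation}

\paragraph{Step 2: freezing the future.}
Let $n$ be large in terms of $K$ and $\eps$, and then let $J$ be large. Write $a=wa^+$ with $w=a|T(J)$. The tail $a^+$ is independent of $(\theta,w)$. Average \eqref{approx} over $J\le j<J+n$. By Fubini's theorem, we can fix $\theta$ and $a^+$ so that
\[
\Lambda(w):=\frac1n\sum_{j=J}^{J+n-1}\big|c_0\,\upsilon_j(\theta)\,\e\big(\xi_0\beta^jy_\theta(wa^+)\big)-H_j(w)\big|
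\]
has mean at most $\eps$ over $w$. Let $R$ be as in Proposition~\ref{sums}, and call $w$ \emph{good} if $\Lambda(w)\le8R\eps$. The union $\mathcal E$ of the good cylinders has measure at least $1-\frac1{8R}$.

Recall that $r_i(\cdot)$ depends only on a fixed number of final letters. The \emph{type} of $w$ consists of that many final letters of $\theta w$, together with the number $\beta^Jr_w(\theta)$. There are at most $C$ types.

Let $w,\tilde w$ have the same type, and let $j\ge J+K$. For the sequences $wa^+$ and $\tilde wa^+$, the stopping time $T(j-K)$ occurs after the same initial segment of $a^+$. The length of this segment is at least $c(j-J-K)-C$. So in \eqref{H} the two sequences have the same $\xi$ and the same $a'$, and their pasts $\theta'$ both end with this segment. Since $g_\theta$ is H\"older in $\theta$ and $\xi$ is bounded,
\[
|H_j(w)-H_j(\tilde w)|\le\eps
\]
as soon as $j-J$ exceeds a constant depending only on $K$ and $\eps$. If $w$ and $\tilde w$ are also good, then, since $n$ is large,
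\[
\bar d\Big(O_n\big(\xi_0\beta^Jy_\theta(wa^+)\big),\,O_n\big(\xi_0\beta^Jy_\theta(\tilde wa^+)\big)\Big)\le C\eps .
\]
Hence the set
\[
Y=\big\{O_n\big(\xi_0\beta^Jy_\theta(wa^+)\big):w\text{ good}\big\}
\]
is covered by $C$ $\bar d$-balls of radius $C\eps$.

\paragraph{Step 3: covering $G_n$.}
If $a$ begins with $w$, then $|y_\theta(a)-y_\theta(wa^+)|\le C\beta^{-J}$. By Proposition~\ref{sums}, there is therefore an interval $I$ of length $2\xi_0\beta^J$ such that
\[
O_n(I)\subseteq\underbrace{Y+\dots+Y}_{2R}+O_n([-C,C]).
\]
The last summand is covered by $C\eps^{-1}\beta^n$ balls of radius $\eps$. So $O_n(I)$ is covered by $C\eps^{-1}\beta^n$ $\bar d$-balls of radius $C\eps$.

For fixed $n$, the image of any sufficiently long interval is $\eps$-dense in $G_n$. Taking $J$ large, we obtain a cover of $G_n$ by $C\eps^{-1}\beta^n$ $\bar d$-balls of radius $C\eps$. This holds for every $\eps>0$ and all large $n$. By Lemma~\ref{orbits}(iii), $\beta$ is a Pisot or Salem number, and Theorem~\ref{B} is proved.

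The multipliers of a pseudo-affine IFS are the products of its slopes, so Theorem~\ref{A}c.\ follows. \qed

\end{document}
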